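\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}

\title{Iterated integrals and holomorphic automorphic forms of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent{\bf Abstract.} We classify the holomorphic automorphic forms of all
orders for an arbitrary cofinite Fuchsian group, complex weight, multiplier
system of rank $r$ and rate of growth at the cusps. The exact sequence found by
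Diamantis and Sreekantan for smooth forms acquires a cokernel, which we
determine. All obstructions appear by order $r+1$. In every weight strictly
between $0$ and $2$, this bound is attained by a unitary multiplier system on a
subgroup of the modular group.

\section{Introduction}

Automorphic forms of higher order arose from Eisenstein series twisted by
modular symbols (\cite{CDO}) and from percolation theory (\cite{KZ}). Applying
$s$ differences $\gamma-1$ to a form $f$ of order $s+1$ leaves a classical form.
As the $\gamma$'s vary one obtains a family $\psi(f)$ of classical forms, which
determines $f$ up to forms of lower order. The classification problem is to find
the image of $\psi$. Diamantis and Sreekantan (\cite{DSr}, Theorem 4.4) proved
that $\psi$ is surjective for smooth forms of even weight on torsion-free
subgroups of finite index in $\PSL_2(\mathbb Z)$. Deitmar and Horozov
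(\cite{DH}) extended this to smooth functions on manifolds.

For holomorphic forms of even weight on groups with cusps, Bruggeman and
Diamantis (\cite{BD}) showed that $\psi$ remains surjective if arbitrary
exponential growth is allowed. Under the usual growth conditions it need not be.
The closest results to ours are those of Diamantis and O'Sullivan (\cite{DO}) in
order two and of Diamantis and Sim (\cite{DSi}) for cusp forms of all orders;
see \cite{Si} for non-cuspidal forms and \cite{BlD} for characters in order two.
The classification in \cite{DSi} concerns scalar forms of even weight and
trivial multiplier, invariant under the parabolic elements of a group with at
least two cusps.

Here we solve the holomorphic problem without any of these restrictions. The
group is any cofinite Fuchsian group, the weight $k$ is any complex number, and
the multiplier system has any rank $r$ and need not be unitary. At each cusp the
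rate of growth may be prescribed, and parabolic invariance may be imposed or
not. Let $M^s$ be the resulting space of forms of order $s$. Let $S$ be the
space of classical forms of weight $2-k$ with the dual multiplier system and the
dual growth condition, and let $S_j$ consist of the $h\in S$ with $hf=0$ for all
$f\in M^j$. Theorem \ref{main} gives a complete and independent set of equations
for the image of $\psi$, and with it the formula
\begin{equation}
\dim M^{s+1}/M^s=b_s\dim M^1-\sum_{j=1}^{r}b_{s-j}\dim S_{j-1}/S_j .
\label{dim}
\end{equation}
The $b_s$ are the explicit topological constants of Lemma \ref{algebra}, and the
$S_j$ can be read off from the vector bundle of classical forms. For $r=1$ this
is a closed formula in every weight, including weight one and the half-integral
weights.

For $r=1$ all the equations come from forms of order two, and one might expect
the same for every unitary multiplier system. This is false. In general they
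come from forms of order $r+1$, and Theorem \ref{sharp} shows that for each
$0<k<2$ there is a unitary system for which $\psi$ first fails to be surjective
in exactly that order.

As in \cite{DSr}, we write forms of higher order as combinations of Chen's
iterated integrals. We choose the correction terms in these integrals to be of
type $(1,0)$, as in \cite{H} and \cite{DHS}. Holomorphy then becomes a
triangular system of $\db$-equations, which we solve by the standard
perturbation series. That series was applied to Brill--Noether loci in \cite{P},
and higher order deformations of sections of vector bundles are also studied in
\cite{CT}. The point of our argument is to adapt the series to a canonical flag
of subbundles, after which its leading terms are jointly surjective. For vector
bundles attached to modular forms see \cite{SS}, \cite{CF}, and for their
relation to higher orders see \cite{MR}.

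\section{Holomorphic forms of higher order}

Let $\Gamma\subset\PSL_2(\mathbb R)$ be a discrete subgroup of finite covolume.
It may be cocompact and may have elliptic elements. Let $X$ be the compact
Riemann surface obtained by adding the cusps to $\Gamma\backslash\HH$, let $g$
be its genus and $K$ its canonical bundle, and let $\pi:\HH\to X$ be the
projection. We write $H^i(V)=H^i(X,V)$ and $h^i(V)=\dim H^i(V)$.

For each element of $\PSL_2(\mathbb R)$ fix a representing matrix, with bottom
row $(c,d)$, and a branch of $\log(cz+d)$ on $\HH$. A \emph{multiplier system}
of weight $k\in\C$ and rank $r$ is a map $v:\Gamma\to\operatorname{GL}_r(\C)$
such that $\nu(\gamma,z)=(cz+d)^kv(\gamma)$ satisfies
$\nu(\gamma\delta,z)=\nu(\gamma,\delta z)\nu(\delta,z)$. Then
$$(f|\gamma)(z)=\nu(\gamma,z)^{-1}f(\gamma z)$$
makes the functions $\HH\to\C^r$ a right $\C[\Gamma]$-module.

For each cusp $\ca\in\mathbb P^1(\mathbb R)$ choose $\sigma_\ca$ taking $\infty$
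to $\ca$ and conjugating the stabilizer of $\ca$ to the group of integral
translations. Put $f_\ca(z)=(cz+d)^{-k}f(\sigma_\ca z)$, where $(c,d)$ belongs
to $\sigma_\ca$. Fix real numbers $\alpha_\ca$ depending only on the orbit of
$\ca$. Our growth condition is that, for every cusp $\ca$ and some $C$,
\begin{equation}
f_\ca(x+iy)=O\big(y^Ce^{-2\pi\alpha_\ca y}\big)\qquad(y\to\infty),
\label{growth}
\end{equation}
uniformly for bounded $x$. It is preserved by $\Gamma$. Taking all
$\alpha_\ca=0$ gives \emph{modular forms}, and taking them all positive and
small gives \emph{cusp forms}.

Finally, fix a set $P\subset X$ of $p\ge0$ cusps. Let $\M^s$ be the space of
smooth $f:\HH\to\C^r$ such that
$$f|(\gamma_1-1)\cdots(\gamma_s-1)=0\qquad\text{for all }\gamma_i\in\Gamma,$$
and $f|\gamma=f$ for each parabolic $\gamma$ whose fixed point does not lie over
$P$. Let $M^s\subset\M^s$ be the subspace of holomorphic functions satisfying
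\eqref{growth}. In \cite{DSr} all cusps belong to $P$, while in \cite{DSi} the
set $P$ is empty.

Both spaces are stable under $\Gamma$. An elliptic element acts on them
unipotently and with finite order, hence trivially. By the Fricke--Klein
presentation of $\Gamma$, the action therefore factors through
$$G=\pi_1(X\setminus P,\pi(z_0)).$$
Here $z_0\in\HH$ is a base point, and $\gamma\in\Gamma$ is sent to the image of
a path from $z_0$ to $\gamma z_0$. Let $J$ be the augmentation ideal of $\C[G]$.

\begin{prop}
Set $\psi(f)(\delta)=f|\delta$. Then the sequence
$$0\to M^s\hookrightarrow M^{s+1}\xrightarrow{\psi}\Hom(J^s/J^{s+1},M^1)$$
is exact, and so is the corresponding sequence for the spaces $\M^s$.
\label{left}
\end{prop}

\begin{proof}
If $f$ is killed by $J^{s+1}$ and $\delta\in J^s$, then $f|\delta$ is invariant
and depends only on $\delta$ modulo $J^{s+1}$. It vanishes for all $\delta$
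exactly when $f$ has order $s$.
\end{proof}

To describe the image we need the classical forms in geometric terms. For open
$U\subset X$, let $E(U)$ be the space of invariant holomorphic functions
$\pi^{-1}(U)\to\C^r$ which satisfy \eqref{growth} at the cusps over $U$. Thus
$H^0(E)=M^1$. Let $S$ be the space of holomorphic row vectors $h$ on $\HH$ with
$$h(\gamma z)\nu(\gamma,z)=(cz+d)^2h(z),\qquad
h_\ca(x+iy)=O\big(e^{2\pi(\alpha_\ca-\epsilon)y}\big)$$
for all $\gamma$ and $\ca$ and some $\epsilon>0$, where $h_\ca$ is formed in
weight $2-k$. If $M^1$ is a space of modular forms, then $S$ is a space of cusp
forms, and conversely.

\begin{lem}
The sheaf $E$ is a vector bundle of rank $r$, and the maps $f\mapsto hf\,dz$
identify $S$ with $\Hom(E,K)=H^1(E)^*$.
\label{bundle}
\end{lem}

\begin{proof}
The last equality is Serre duality, and the rest is local. It is clear away from
the elliptic points and cusps, where evaluation at $z$ identifies the fibre of
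$E$ at $\pi(z)$ with $\C^r$.

At an elliptic point of order $e$, take a coordinate $\zeta$ in which the
stabilizer acts by rotations. Averaging gives a local holomorphic frame
$f_1,\dots,f_r$ of $\C^r$ consisting of eigenvectors of the stabilizer. Then $E$
has a basis $\zeta^{m_l}f_l$ with $0\le m_l<e$. The invariant differential
$\zeta^{m_l}hf_l\,dz$ has the form $H_l(\zeta^e)\,d(\zeta^e)$, and $hf_l$ is
holomorphic at $0$ if and only if $H_l$ is.

At a cusp, invariance means $f_\ca(z+1)=e^{2\pi iL}f_\ca(z)$ for a constant
matrix $L$. We choose $L$ so that its eigenvalues have real part in
$[\alpha_\ca,\alpha_\ca+1)$. With $q=e^{2\pi iz}$, write
$$f_\ca=e^{2\pi iLz}F(q),\qquad h_\ca=qH(q)e^{-2\pi iLz}.$$
On a generalized eigenspace whose eigenvalue has real part $\beta$, the matrix
$e^{2\pi iLz}$ multiplies norms by $|q|^\beta$, up to powers of $y$. Since
$0\le\beta-\alpha_\ca<1$, the growth conditions on $f$ and $h$ say precisely
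that $F$ and $H$ are holomorphic at $q=0$.
\end{proof}

The global sections of a vector bundle on $X$ span, at all but finitely many
points, the fibres of a unique subbundle. We call it the subbundle
\emph{spanned} by them. Define a flag $0=E_0\subset E_1\subset\dots\subset E$ by
requiring that
$$Q_j:=E_j/E_{j-1}$$
be the subbundle of $E/E_{j-1}$ spanned by its global sections. Then
\begin{equation}
H^0(Q_j)=H^0(E/E_{j-1}).
\label{flag}
\end{equation}
If one $Q_j$ vanishes, so do all later ones. Hence $Q_j=0$ for $j>r$.

Fix an orthonormal basis $w_1,\dots,w_g$ of the holomorphic differentials on
$X$. We compute $H^1$ by means of $(0,1)$-forms.

\begin{lem}
The map $H^0(Q_j)^g\to H^1(Q_j)$ sending $(\sigma_i)$ to the class of
$\sum_i\bar w_i\sigma_i$ is surjective.
\label{cup}
\end{lem}

\begin{proof}
Suppose that $h\in\Hom(Q_j,K)=H^1(Q_j)^*$ kills the image. For each
$\sigma\in H^0(Q_j)$ the holomorphic differential $h(\sigma)$ is then orthogonal
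to every $w_i$, so it vanishes. These $\sigma$ span $Q_j$, and hence $h=0$.
\end{proof}

\section{Iterated integrals}

For a path $c$ and $1$-forms $\omega_i$ with $c^*\omega_i=f_i(t)dt$, put
$$\int_c\omega_1\cdots\omega_n=\int_{0\le t_1\le\dots\le t_n\le1}
f_1(t_1)\cdots f_n(t_n)\,dt_1\cdots dt_n.$$
We use Chen's theory in the following form.

\begin{thm}[Chen, \cite{C}]
Let $\omega$ be a smooth $1$-form on a manifold, with values in a nilpotent
ideal of a finite-dimensional algebra, such that
$d\omega+\omega\wedge\omega=0$. Then
$$\tau(c)=1+\int_c\omega+\int_c\omega\omega+\cdots$$
depends only on the homotopy class of $c$ with fixed endpoints. It satisfies
$\tau(cc')=\tau(c)\tau(c')$ and, as a function of the final point,
$d\tau=\tau\omega$.
\label{chen}
\end{thm}

If $p\ge1$, extend $w_1,\dots,w_g$ to a basis $w_1,\dots,w_{g+p-1}$ of
$H^0(K(P))$. In all cases the $w_i$, together with $\bar w_1,\dots,\bar w_g$,
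form a basis of $H^1(X\setminus P,\C)$. Introduce a letter $\xi_i$ for each
$w_i$ and a letter $\eta_i$ for each $\bar w_i$ with $i\le g$. Let
$A=\bigoplus_nA_n$ be the free associative algebra on these letters, graded by
length, if $p\ge1$. If $p=0$, let $A$ be its quotient by the relation
$$\sum_{i=1}^g(\xi_i\eta_i-\eta_i\xi_i)=0.$$
We set $A_n=0$ for $n<0$, $b_n=\dim A_n$ and $A_{<s}=A/\bigoplus_{n\ge s}A_n$.

\begin{lem}
The map $A_n^g\to A_{n+1}$, $(a_i)\mapsto\sum_ia_i\eta_i$, is injective, and
$$\sum_{n\ge0}b_nt^n=\begin{cases}
(1-(2g+p-1)t)^{-1}&\text{if }p\ge1,\\
(1-2gt+t^2)^{-1}&\text{if }p=0,\ g\ge1,\\
1&\text{if }p=g=0.\end{cases}$$
\label{algebra}
\end{lem}

\begin{proof}
Only the case $p=0$, $g\ge1$ needs an argument. Order the words of each length
lexicographically, with $\eta_1$ the largest letter. The leading word of the
relation is $\eta_1\xi_1$, which cannot overlap itself. By the diamond lemma
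(\cite{Ber}), the words not containing $\eta_1\xi_1$ form a basis of $A$.
Appending an $\eta_i$ to such a word gives another one, which proves
injectivity. It also shows that $b_{n-2}$ basis words of length $n-1$ end in
$\eta_1$, whence $b_n=2gb_{n-1}-b_{n-2}$ for $n\ge1$.
\end{proof}

\begin{lem}
There are smooth sections $\theta_n$ of $K(P)\otimes A_n$ on $X$, with
$\theta_1=\sum_iw_i\xi_i$, such that
$$\omega=\sum_{i=1}^g\bar w_i\eta_i+\sum_{n\ge1}\theta_n$$
satisfies $d\omega+\omega\wedge\omega=0$ on $X\setminus P$.
\label{connection}
\end{lem}

\begin{proof}
We have to solve successively
$$\db\theta_{n+1}=-\sum_{i=1}^g\bar w_i\wedge(\eta_i\theta_n-\theta_n\eta_i).$$
If $p\ge1$, this is possible because $H^1(K(P))=0$. If $p=0$, it is possible
when the integral of the right side over $X$ vanishes. For $n=1$ that integral
is a multiple of the relation defining $A$. For $n\ge2$ it vanishes provided
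that $\int_X\bar w_i\wedge\theta_n=0$ for all $i$, and we arrange this at each
step by adding a holomorphic form to $\theta_n$.
\end{proof}

Fix $s$ and apply Theorem \ref{chen} to the image of $\omega$ in $A_{<s}$. We
obtain a homomorphism $\tau:\C[G]\to A_{<s}$. For $z\in\HH$, let $\Phi(z)$ be
the value of $\tau$ on the image of a path from $z_0$ to $z$. Then $\Phi$ is
smooth and invertible, and
\begin{equation}
\Phi(\gamma z)=\tau(\gamma)\Phi(z),\qquad
\db\Phi=\Phi\sum_{i=1}^g\bar w_i\eta_i .
\label{Phi}
\end{equation}
The first part of the next lemma is a case of Chen's de Rham theorem for
fundamental groups.

\begin{lem}
The map $\tau$ induces isomorphisms $\C[G]/J^s\cong A_{<s}$ and
$J^n/J^{n+1}\cong A_n$. At each cusp, $\Phi(\sigma_\ca z)^{\pm1}=O(y^s)$ for
bounded $x$.
\label{iso}
\end{lem}

\begin{proof}
Letting $s$ vary, we get a map of graded algebras
$\bigoplus J^n/J^{n+1}\to A$. In degree one it is given by the periods of a
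basis of $H^1(X\setminus P,\C)$, so it is bijective there and surjective in all
degrees. It remains to see that $\dim J^n/J^{n+1}\le b_n$. For $p\ge1$ this
holds because $G$ has $2g+p-1$ generators. For $p=0$, the group $G$ has
generators $\gamma_1,\dots,\gamma_{2g}$ with $\prod[\gamma_i,\gamma_{g+i}]=1$.
The elements $\delta_i=\gamma_i-1$ then satisfy
$\sum(\delta_i\delta_{g+i}-\delta_{g+i}\delta_i)\in J^3$, so
$\bigoplus J^n/J^{n+1}$ is a quotient of a copy of $A$.

Since $dq/q=2\pi i\,dz$, the pull-back of $\omega$ by $\pi\circ\sigma_\ca$ has
bounded coefficients for $y\ge1$. An iterated integral of length $n$ along the
segment from $i$ to $z$, or its reverse, is therefore $O(y^n)$.
\end{proof}

From now on we identify $\C[G]/J^s$ with $A_{<s}$ and $J^n/J^{n+1}$ with $A_n$.

\section{The classification of holomorphic forms of higher order}

For a vector bundle $V$ on $X$, let $\A^0(V)$ and $\A^1(V)$ be the spaces of
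smooth sections and of smooth $V$-valued $(0,1)$-forms. We regard $\A^0(E)$ as a
subspace of $\M^1$. Its elements satisfy \eqref{growth}.

Let $u$ be a linear map from $A_{<s}$ to a space of functions on $\HH$. For
$\Psi:\HH\to A_{<s}$ we write $u(\Psi)$ for the function
$z\mapsto u(\Psi(z))(z)$. Thus $u(\Phi)$ is a sum of iterated integrals
multiplied by values of $u$. We also define
$$(Wu)(a)=\sum_{i=1}^g\bar w_i\,u(a\eta_i).$$

\begin{prop}
{\rm(i)} The map $u\mapsto u(\Phi)$ is an isomorphism from $\Hom(A_{<s},\M^1)$
onto $\M^s$, and $\psi(u(\Phi))$ is the restriction of $u$ to $A_{s-1}$.

{\rm(ii)} We have $u(\Phi)\in M^s$ if and only if $u$ takes values in $\A^0(E)$
and
\begin{equation}
\db u+Wu=0.
\label{system}
\end{equation}
\label{smooth}
\end{prop}

\begin{proof}
If $u$ has invariant values and $f=u(\Phi)$, then \eqref{Phi} gives
\begin{equation}
f|a=u(a\Phi)\qquad(a\in A_{<s}).
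\label{translate}
\end{equation}
Hence $f\in\M^s$, and $f|a=u(a)$ for $a\in A_{s-1}$. Conversely, let $f\in\M^s$
and put $\tilde f(a)=f|a$. The only solution of \eqref{translate} is
$u(a)=\tilde f(a\Phi^{-1})$. Its values are invariant, since
$u(a)|\gamma=\tilde f(a\Phi^{-1}\gamma^{-1}\gamma)$. This proves (i).

By \eqref{Phi} and \eqref{translate}, $\db(f|a)=(\db u+Wu)(a\Phi)$. As $\Phi(z)$
is invertible, $f$ is holomorphic if and only if \eqref{system} holds on $\HH$.
By Lemma \ref{iso} and the formulas relating $f$ and $u$, the function $f$
satisfies \eqref{growth} if and only if every $u(a)$ does.

It remains to show that these two conditions force $u(a)\in\A^0(E)$. We use
descending induction on the degree of $a$, so that $(Wu)(a)\in\A^1(E)$. Near any
point of $X$, the Dolbeault lemma gives a smooth section $\sigma$ of $E$ with
$\db\sigma=(Wu)(a)$. Then $u(a)+\sigma$ is holomorphic and invariant and
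satisfies \eqref{growth}. It is thus a local section of $E$, and $u(a)$ is a
smooth one.
\end{proof}

Part (i) shows that $\psi$ is surjective on smooth forms, and so contains
Theorem 4.4 of \cite{DSr}. Part (ii) shows that $M^s$ depends on the
$\alpha_\ca$ only through $E$. In particular, one choice of small $\alpha_\ca>0$
gives the cusp forms of all orders.

To solve \eqref{system} we choose an inverse of $\db$ adapted to the flag. Let
$H_j$ be the image of $H^1(E_j)$ in $H^1(E)$. Choose a subspace
$N_j\subset\A^1(E_j)$ which maps isomorphically onto a complement of $H_{j-1}$
in $H_j$. Thus $N_j=0$ for $j>r$. Choose also $N_\infty\subset\A^1(E)$ mapping
isomorphically onto a complement of $H_r$ in $H^1(E)$. Then
$$\A^1(E)=\db\A^0(E)\oplus N_1\oplus\dots\oplus N_r\oplus N_\infty .$$
Let $\Pi_j$ be the projection onto $N_j$, and put
$\Pi=\Pi_1+\dots+\Pi_r+\Pi_\infty$. Fix a linear map $R:\A^1(E)\to\A^0(E)$ with
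$\db R=1-\Pi$.

\begin{lem}
If $\beta\in\A^1(E_j)$, then $\Pi\beta\in N_1\oplus\dots\oplus N_j$, and
$R\beta$ is a section of $E_{j+1}$ which is holomorphic modulo $E_j$. For
$j\ge1$ the map $\beta\mapsto(\Pi_j\beta,\,-R\beta\bmod E_j)$ induces an
isomorphism
$$\kappa_j:H^1(Q_j)\to N_j\oplus H^0(Q_{j+1}).$$
\label{kappa}
\end{lem}

\begin{proof}
The class of $\beta$ lies in $H_j$, which gives the assertion about $\Pi\beta$.
Hence $\db R\beta=\beta-\Pi\beta$ lies in $\A^1(E_j)$. So $R\beta$ defines a
holomorphic section of $E/E_j$, and by \eqref{flag} this is a section of
$Q_{j+1}$.

By what we have just proved, the map in the statement kills $\A^1(E_{j-1})$.
Next, let $\beta=n+\db\sigma$ with $n\in N_j$ and $\sigma\in\A^0(E)$. Then
$\Pi\beta=n$ and $R\beta-\sigma\in H^0(E)\subset\A^0(E_1)$. Taking $n=0$ and
$\sigma\in\A^0(E_j)$ shows that the map kills $\db\A^0(E_j)$. Taking for
$\sigma$ a smooth lift of an element of $H^0(Q_{j+1})$, so that
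$\beta\in\A^1(E_j)$, shows that it is surjective. Finally, if $\beta$ is in the
kernel, then $\beta=\Pi\beta+\db R\beta$ lies in $\A^1(E_{j-1})+\db\A^0(E_j)$.
The quotient of $\A^1(E_j)$ by this space is $H^1(Q_j)$.
\end{proof}

Put $T=-RW$, and let $\phi\in\Hom(A_s,M^1)$, extended by zero to the other
degrees. By Lemma \ref{kappa} and induction,
\begin{equation}
T^j\phi\in\Hom(A_{s-j},\A^0(E_{j+1})),
\label{Tj}
\end{equation}
and the values of $T^j\phi$ are holomorphic modulo $E_j$. We define the
\emph{$j$-th obstruction} of $\phi$ to be
$$\lambda_j(\phi)=\Pi_jWT^{j-1}\phi\in\Hom(A_{s-j},N_j).$$

\begin{lem}
For each $j\ge0$, the map
$\phi\mapsto(\lambda_1(\phi),\dots,\lambda_j(\phi),\,T^j\phi\bmod E_j)$ is a
surjection
$$\Hom(A_s,M^1)\to\bigoplus_{l=1}^j\Hom(A_{s-l},N_l)\ \oplus\
\Hom(A_{s-j},H^0(Q_{j+1})).$$
\label{onto}
\end{lem}

\begin{proof}
For $j=0$ it is the identity. The map for $j$ is obtained from the map for $j-1$
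by applying to the last component the composite
\begin{multline*}
\Hom(A_{s-j+1},H^0(Q_j))\xrightarrow{W}\Hom(A_{s-j},H^1(Q_j))\\
\xrightarrow{\kappa_j}\Hom(A_{s-j},N_j\oplus H^0(Q_{j+1})).
\end{multline*}
By Lemma \ref{algebra}, the $g$ linear maps $a\mapsto\chi(a\eta_i)$ attached to
an element $\chi$ of the first space can be prescribed independently. Lemma
\ref{cup} therefore shows that the first arrow is surjective. The second is an
isomorphism.
\end{proof}

We can now prove the classification theorem. Recall that $S_j$ is the space of
$h\in S$ with $hf=0$ for all $f\in M^j$.

\begin{thm}
Let $\Gamma$, $k$, $v$, $(\alpha_\ca)$ and $P$ be arbitrary, let $r$ be the rank
of $v$, and put $\lambda=(\lambda_1,\dots,\lambda_r)$. For every $s\ge0$,
$$0\to M^s\hookrightarrow M^{s+1}\xrightarrow{\psi}\Hom(A_s,M^1)
\xrightarrow{\lambda}\bigoplus_{j=1}^r\Hom(A_{s-j},N_j)\to0$$
is an exact sequence. Moreover $S_j=\Hom(E/E_j,K)$ and
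$$N_j\cong(S_{j-1}/S_j)^*,\qquad\dim N_j=h^1(Q_j)-h^0(Q_{j+1}).$$
In particular, formula \eqref{dim} holds.
\label{main}
\end{thm}

\begin{proof}
The operator $T$ lowers degrees, so it is nilpotent on
$\Hom(A_{<s+1},\A^0(E))$. For $u$ in this space put $\phi=(1-T)u$. Since
$\db R=1-\Pi$,
$$\db u+Wu=\db\phi+\Pi Wu.$$
The two terms on the right take values in complementary subspaces of $\A^1(E)$.
Thus \eqref{system} holds if and only if $\phi$ takes values in $M^1$ and
$$\mu(\phi):=\sum_{l\ge1}\Pi WT^{l-1}\phi=0.$$
By Proposition \ref{smooth}, the formula
\begin{equation}
f=\sum_{n\ge0}(T^n\phi)(\Phi)
\label{explicit}
\end{equation}
therefore identifies $M^{s+1}$ with the kernel of $\mu$ on
$\Hom(A_{<s+1},M^1)$. Here $\psi(f)$ is the restriction of $\phi$ to $A_s$.

Put $C_n=\Hom(A_n,M^1)$ and $D_n=\bigoplus_{j=1}^r\Hom(A_{n-j},N_j)$, and let
$\phi\in C_n$. By \eqref{Tj} and Lemma \ref{kappa}, the $l$-th term of
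$\mu(\phi)$ takes values in $N_1\oplus\dots\oplus N_l$. Its component in $N_j$
belongs to
$$\Hom(A_{n-l},N_j)\subset D_{n-l+j},$$
and equals $\lambda_j(\phi)$ when $j=l$. Hence
$$\mu:C_0\oplus\dots\oplus C_s\to D_0\oplus\dots\oplus D_s$$
is block triangular, with diagonal blocks $\lambda:C_n\to D_n$. These are
surjective by Lemma \ref{onto}. Consequently $\mu$ maps $\bigoplus_{n<s}C_n$
onto $\bigoplus_{n<s}D_n$. An element of $C_s$ can therefore be completed by
terms of lower degree to an element of $\ker\mu$ if and only if $\lambda$ kills
it. Together with Proposition \ref{left}, this proves exactness.

We claim next that the values of the forms in $M^j$ span the fibre of $E_j$ at a
general point. They lie in that fibre by \eqref{Tj} and \eqref{explicit}.
Suppose the claim holds for $j$, and let $\sigma\in H^0(Q_{j+1})$. Lemma
\ref{onto} with $s=j$ gives $\phi\in C_j$ such that $\lambda(\phi)=0$ and
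$(T^j\phi)(1)\equiv\sigma$ modulo $E_j$. Complete $\phi$ to an element of
$\ker\mu$; this does not change $T^j\phi$. In \eqref{explicit} the terms with
$n<j$ take values in $E_j$, so we obtain $f\in M^{j+1}$ with $f\equiv\sigma$
modulo $E_j$. Since these $\sigma$ span $Q_{j+1}$, the claim holds for $j+1$.

By Lemma \ref{bundle}, $S_j$ thus consists of the maps $E\to K$ which vanish on
$E_j$. By Serre duality it is the annihilator of $H_j$, and so
$(S_{j-1}/S_j)^*\cong H_j/H_{j-1}\cong N_j$. The formula for $\dim N_j$ follows
from Lemma \ref{kappa}.
\end{proof}

If $M^1=0$, then every $M^s$ vanishes. In the remaining scalar case the theorem
takes the following form.

\begin{cor}
Let $r=1$ and $M^1\ne0$. Then $\phi\in\Hom(A_s,M^1)$ is in the image of $\psi$
if and only if
$$\sum_{i=1}^g\int_X\bar w_i\wedge h\,\phi(a\eta_i)\,dz=0
\qquad\text{for all }a\in A_{s-1},\ h\in S.$$
Moreover $\dim M^{s+1}/M^s=b_s\dim M^1-b_{s-1}\dim S$.
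\label{scalar}
\end{cor}

\begin{proof}
Here $E_1=E$, so $N_1\cong H^1(E)=S^*$ and $\lambda_1(\phi)$ is the class of
$W\phi$.
\end{proof}

The integrals are Petersson products in weight $2$. For cusp forms of weight $2$
with trivial multiplier, $p=0$ and $g\ge1$, the corollary gives
$$gb_s-b_{s-1}=\tfrac12\big(g+\sqrt{g^2-1}\big)^{s+1}
+\tfrac12\big(g-\sqrt{g^2-1}\big)^{s+1},$$
which is the formula of \cite{DSi}. For an example in weight one, take
$\Gamma_0(47)$ with its quadratic character. It has genus $4$ and two cusps, and
the classical spaces of modular forms and of cusp forms have dimensions $3$ and
$2$. For parabolically invariant cusp forms, the quotients $M^{s+1}/M^s$
therefore have dimensions $2,13,102,803,\dots$. For modular forms with no
parabolic condition, they have dimension $25\cdot9^{s-1}$ when $s\ge1$.

In any rank, the classification in all orders reduces to that in a single order.

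\begin{cor}
Let $s\ge r$. Then $\phi\in\Hom(A_s,M^1)$ lies in $\psi(M^{s+1})$ if and only
if, for every $a\in A_{s-r}$, the map $\phi_a:a'\mapsto\phi(aa')$ on $A_r$ lies
in $\psi(M^{r+1})$. If $\psi$ is surjective for $s=r$, it is surjective for all
$s\ge0$.
\label{finite}
\end{cor}

\begin{proof}
For $a'\in A_{r-j}$ we have $\lambda_j(\phi_a)(a')=\lambda_j(\phi)(aa')$, and
the products $aa'$ span $A_{s-j}$. This proves the first assertion. The second
is trivial if $A=\C$. Otherwise all $b_n$ with $n\ge0$ are positive, and
surjectivity for $s=r$ forces $N_1=\dots=N_r=0$.
\end{proof}

Suppose now that $k$ is real and $v$ is unitary, and consider modular forms or
cusp forms. Classical forms of negative weight then vanish, and those of weight
$0$ are constant. So $M^s=0$ for $k<0$, while for $k>2$ we have $S=0$ and $\psi$
is surjective. If $k$ is $0$ or $2$, then $v$ is a direct sum of trivial
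characters and a representation without invariant vectors. For the latter,
$M^1=0$ or $S=0$. Hence $N_j=0$ for all $j\ge2$, unless $0<k<2$. Our last result
shows that Corollary \ref{finite} is optimal in each of the remaining weights.

\begin{thm}
Let $0<k<2$ and $r\ge1$. There exist a torsion-free subgroup $\Gamma$ of finite
index in $\PSL_2(\mathbb Z)$, of genus one, and an irreducible unitary
multiplier system $v$ of weight $k$ and rank $r$, whose modular forms satisfy
$$\dim M^{s+1}/M^s=b_s-b_{s-r}$$
for all $s$ and all $P$. The map $\psi$ is surjective if and only if $s<r$. The
matrices $v(\gamma)$ are monomial, and for rational $k$ their non-zero entries
are roots of unity of bounded order.
\label{sharp}
\end{thm}

\begin{proof}
Let $X$ be an elliptic curve over $\overline{\mathbb Q}$. All curves, bundles
and rational functions below are taken over $\overline{\mathbb Q}$. By \cite{A},
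Theorem 5, there are indecomposable bundles $V_n$ of rank $n$ on $X$ with
$h^0(V_n)=1$ and exact sequences
$$0\to\OO\to V_n\to V_{n-1}\to0,\qquad V_0=0.$$
If $E\cong V_r$, then $Q_j\cong\OO$ for $1\le j\le r$. Theorem \ref{main} then
gives $N_j=0$ for $j<r$ and $\dim N_r=1$, and hence the assertions on dimensions
and on $\psi$. A reducible unitary system would decompose $E$. It therefore
suffices to realize $V_r$ as the bundle $E$ of a multiplier system of the stated
kind.

We first write $V_r$ as a direct image, using a spectral curve as in \cite{BNR}.
Choose a line bundle $\mathcal L$ such that
$\operatorname{End}(V_r)\otimes\mathcal L$ is globally generated. In the total
space of this bundle, the discriminant of the characteristic polynomial defines
a reduced divisor. By Bertini's theorem, the discriminant of a general section
$B$ has only simple zeros. The curve $X'$ with equation $\det(t-B)=0$ in the
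total space of $\mathcal L$ is then smooth, and the projection $\varphi:X'\to X$
is finite of degree $r$. The section $B$ makes $V_r$ a torsion-free
$\varphi_*\OO_{X'}$-module, of rank one because the eigenvalues are generically
distinct. Hence $V_r\cong\varphi_*\OO(D)$ for a divisor $D$ on $X'$. As $V_r$ is
indecomposable, $X'$ is connected.

Let $K'$ be the divisor of a non-zero rational differential $w$ on $X'$, and
consider the real divisor $\Delta=D-\frac k2K'$. Choose a positive integer $n$
with $2/n<\min(k/2,1-k/2)$. The divisor $\lfloor n\Delta\rfloor$ is a difference
of two very ample divisors, so it is linearly equivalent to a difference of two
reduced effective divisors. There is therefore a rational function $\rho$ on
$X'$ such that all coefficients $\epsilon_x$ of
$\Delta+\frac1n\operatorname{div}\rho$ satisfy $|\epsilon_x|\le2/n$. In
particular
\begin{equation}
0<k/2-\epsilon_x<1\qquad\text{for all }x\in X'.
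\label{exponent}
\end{equation}

By Belyi's construction (\cite{Bel}), for any finite subset of
$X(\overline{\mathbb Q})$ there is a finite map $X\to\mathbb P^1$, unramified
outside $\{0,1,\infty\}$, which sends that subset into $\{0,1,\infty\}$. Apply
this to the branch points of $\varphi$ together with the images of the supports
of $D$, $K'$ and $\operatorname{div}\rho$. Then $X$ and $X'$ become the
compactified modular curves of subgroups of finite index
$\Gamma'\subset\Gamma\subset\Gamma(2)/\{\pm1\}$, and the three supports consist
of cusps.

Write $w=F(z)dz$ on $\HH$. The functions $F$ and $\rho$ have no zeros or poles
there, so we may form
$$\vartheta=F^{k/2}\rho^{-1/n}.$$
It transforms under $\Gamma'$ with a scalar unitary multiplier system $v'$ of
weight $k$. Its order at a cusp $x\in X'$ is
$$\tfrac k2(K'_x+1)-\tfrac1n\operatorname{ord}_x\rho=D_x+k/2-\epsilon_x.$$
The invariant holomorphic functions for $v'$ near $x$ are the products
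$\vartheta f$, with $f$ holomorphic on a punctured neighbourhood of $x$ in $X'$.
By \eqref{exponent}, such a product has polynomial growth exactly when
$\operatorname{ord}_xf\ge-D_x$. So the bundle of modular forms for $v'$ is
$\OO(D)$.

Finally, let $v$ be the multiplier system induced from $v'$ to $\Gamma$. It is
monomial and unitary of rank $r$. Send a function to the vector of its weight
$k$ translates by representatives of $\Gamma'\backslash\Gamma$. Over any open
subset of $X$, this identifies the invariants for $v'$ with those for $v$, and
it respects polynomial growth. Hence $E\cong\varphi_*\OO(D)\cong V_r$. If $k$ is
rational, choose a positive multiple $m$ of $n$ with $mk/2\in\mathbb Z$. Then
$\vartheta^m$ has even weight and trivial multiplier, so the non-zero entries of
$v(\gamma)$ are $m$-th roots of unity.
\end{proof}

The groups in this construction need not be congruence subgroups. We do not know
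whether the bound is also attained by congruence multiplier systems.

\end{document}
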